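\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\meet}{\wedge}
\newcommand{\bT}{\mathbf T}
\newcommand{\cK}{\mathcal K}

\title{Generic automorphisms of the universal meet-tree\\ by counting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaplan, Rzepecki and Siniora that the universal homogeneous meet-tree admits a generic automorphism and admits no generic pair. Both halves come from applying the Baire category theorem to quantifier-free types.
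\end{abstract}

\section{Introduction}

An automorphism of a countable structure $M$ is \emph{generic} when its conjugacy class is comeagre in $\Aut(M)$. Likewise, an $n$-tuple of automorphisms is generic when its orbit under simultaneous conjugation is comeagre in $\Aut(M)^n$. Generic tuples of all lengths yield the small index property and automatic continuity \cite{KR07}, but they may already fail to exist at length two. For example, $(\mathbf Q,<)$ has a generic automorphism \cite{Tru92,KT01} and, by a theorem of Hodkinson, no generic pair \cite{Tru07}.

Meet-trees are branching analogues of linear orders. Let $\bT$ be the Fra\"iss\'e limit of the finite ones. Our purpose is to give a simpler proof of the following result.

\begin{mainthm}[Kaplan, Rzepecki and Siniora \cite{KRS21}]
The meet-tree $\bT$ has a generic automorphism. It has no generic pair of automorphisms.

\textup{(See Theorems~\ref{thm:generic} and~\ref{thm:nopair}.)}
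\end{mainthm}

Beyond basic Fra\"iss\'e theory and the Baire category theorem, we quote only the standard criterion of Ivanov and Kechris--Rosendal (Fact~\ref{fact:KR}).

The difficult part of \cite{KRS21} is to show that every finite partial automorphism has a \emph{determined} extension, one whose orbits can be completed in essentially only one way. This is done there by analysing finite orbits in detail, introducing pseudo existentially closed maps, and proving by cases that these have unique one-point extensions \cite[Sections 5 and 6]{KRS21}.

We replace all of this by a count. A finite set has only countably many possible types under a total automorphism, as long as its points are \emph{tame}. Tameness is an open condition, and it is dense because any other orbit can be closed into a cycle by exchanging two cones. By Baire's theorem, the type is therefore locally constant on a dense open set. This supplies the required finite maps, and we never have to describe them. The same use of Baire's theorem excludes generic pairs, because for two automorphisms there is an open set on which the type of a point is nowhere locally constant.

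Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:pair} deals with pairs. In Section~\ref{sec:amalg} we amalgamate total automorphisms. Section~\ref{sec:orbits} treats tame points, and Section~\ref{sec:generic} completes the proof.

We close the introduction with the related work and our debts to it. Reducing the problem to determined maps and to the amalgamation of total automorphisms is the strategy of \cite{KRS21}, which builds on \cite{KT01}. Proposition~\ref{prop:AP} is \cite[Lemma 4.16]{KRS21}; our proof of it rearranges the same ingredients, namely downward closures and cuts. Tame orbits correspond to the cycles, spirals and combs of that paper. Lockett and Truss \cite[Section 4]{LT14} had earlier considered generic automorphisms and endomorphisms of trees, using finite maps all of whose points spiral. Duchesne \cite{Duc20} independently obtained a closely related theorem for the universal Wa\.zewski dendrite. Barto\v s, Kubi\'s, Kwiatkowska and Malicki \cite{BKKM26} recently developed the method of determined maps in general and applied it to two-sorted ultrametric spaces. Their result that orbits can be made closed or monotone is a counterpart of Lemma~\ref{lem:dense}.

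Passing from countably many types to isolated types is a classical step, familiar from the construction of atomic models. Perturbing a generator at an extreme point of a finite piece of an orbit, as we do in Section~\ref{sec:pair}, is also a known device. It occurs in Siniora's proof of Hodkinson's theorem (see \cite[Proposition 3.4]{KRS21}) and in dynamical proofs that free groups have no isolated left orders \cite{Nav10,Riv12}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Trees}

A partial order $P$ is \emph{semilinear} if $P_{\le x}=\{y\in P: y\le x\}$ is a chain for every $x$. A \emph{meet-tree} is a semilinear order, possibly empty, in which any two elements $x,y$ have a greatest lower bound $x\meet y$. \emph{Subtrees} are subsets closed under $\meet$, and embeddings preserve $\meet$. The countable meet-tree $\bT$ contains a copy of every finite meet-tree. It is \emph{ultrahomogeneous}: every isomorphism between finite subtrees extends to an automorphism.

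In a meet-tree, $x\meet y$ and $x\meet z$ are comparable, so
\begin{equation}\label{eq:min}
x\meet y\meet z=\min(x\meet y,\;x\meet z).
\end{equation}
Hence the subtree generated by a set consists of the meets of pairs of its elements. Two further consequences are:
\begin{align}
&\text{if } x\le y, \text{ then } x\meet z=\min(x,\;y\meet z);\label{eq:below}\\
&\text{if } x\le y \text{ and } x\not\le z, \text{ then } x\meet z=y\meet z.\label{eq:same}
\end{align}

By \eqref{eq:min}, the condition $x\meet y>c$ defines an equivalence relation on the points above $c$. Its classes are the \emph{cones at $c$}.

\begin{remark}\label{rem:swap}
Suppose that an automorphism $\rho$ fixes $c$ and moves a cone $K$ at $c$ to a different cone. Then the involution which is $\rho$ on $K$, is $\rho^{-1}$ on $\rho K$, and is the identity elsewhere, is an automorphism. Indeed, it preserves the order: a cone at $c$ is upward closed, and a point outside it lies below a given point inside it exactly when it is $\le c$.
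\end{remark}

\subsection*{Partial automorphisms and generics}

Automorphism groups carry the topology of pointwise convergence. Let $\cK^1$ be the class of pairs $(A,p)$, where $A$ is a finite meet-tree and $p$ is an isomorphism between two subtrees of $A$. An embedding $(A,p)\to(B,q)$ is an embedding $e\colon A\to B$ with $e\circ p\subseteq q\circ e$.

\begin{fact}[{\cite[Theorem 1.2]{Iva99}, \cite[Theorem 6.2]{KR07}, applied to $\bT$}]\label{fact:KR}
The meet-tree $\bT$ has a generic automorphism if and only if $\cK^1$ has the following two properties.
\begin{itemize}
\item \emph{Joint embedding:} any two members embed into a third.
\item \emph{Weak amalgamation:} every $(A,p)$ has an extension $(B,q)$ such that any two extensions of $(B,q)$ embed into a common member of $\cK^1$ by maps that agree on $A$.
\end{itemize}
\end{fact}

\subsection*{Types}

\begin{definition}
Let $M$ be a countable meet-tree, let $A\subseteq M$ be finite, and let $\bar\sigma\in\Aut(M)^n$. Consider the terms built from the elements of $A$ using $\meet$ and symbols for the maps $\sigma_i^{\pm1}$. The \emph{type} $\tp_{\bar\sigma}(A)$ is the set of equations between such terms that hold in $(M,\bar\sigma)$.
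\end{definition}

For a single automorphism $\sigma$, the values of the terms form the subtree
\[
\langle A\rangle_\sigma=\{\sigma^i a\meet\sigma^j b : a,b\in A,\ i,j\in\mathbf Z\}.
\]
We have $\tp_\sigma(A)=\tp_\tau(A)$ exactly when there is an isomorphism $(\langle A\rangle_\sigma,\sigma)\to(\langle A\rangle_\tau,\tau)$ fixing $A$ pointwise.

\begin{lemma}\label{lem:baire}
Suppose that $\bar\sigma\mapsto\tp_{\bar\sigma}(A)$ takes only countably many values on some comeagre subset of $\Aut(M)^n$. Then every nonempty open set has a nonempty open subset on which this map is constant.
\end{lemma}

\begin{proof}
Each equation holds on a clopen set of tuples, so the fibres of the map are closed. Countably many of them cover a comeagre set. By Baire's theorem, one of these has interior in the given open set.
\end{proof}

\section{Generic pairs do not exist}\label{sec:pair}

In this section, $M$ is any countable ultrahomogeneous meet-tree containing a chain of three elements. This includes $\bT$, its analogues of bounded arity, and $(\mathbf Q,<)$. Let $t$ be the top element of such a chain, and let $a$ be one of the other two.

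Let $E$ be a finite subtree containing $t$, and let $y<t$. By \eqref{eq:below}, $y\meet e=\min(y,t\meet e)$ for all $e\in E$. So $E\cup\{y\}$ is a subtree, and its structure depends only on the position of $y$ relative to the chain $E_{\le t}$. Ultrahomogeneity now gives:
\begin{itemize}
\item[$(*)$] if $y,z<t$ and the closed interval between $y$ and $z$ misses $E$, then some automorphism fixes $E$ pointwise and sends $y$ to $z$.
\end{itemize}
In particular, the open set
\[
U=\{(f,g)\in\Aut(M)^2 : f(t)=g(t)=t,\ f(a)\ne a\}
\]
is nonempty.

\begin{proposition}\label{prop:perturb}
The type of $\{a\}$ is not constant on any nonempty open set $V\subseteq U$.
\end{proposition}

\begin{proof}
Take $(f,g)\in V$ and a finite subtree $F\ni a,t$ such that every pair agreeing with $(f,g)$ on $F$ belongs to $V$. The orbit $O$ of $a$ under the group $\langle f,g\rangle$ lies in the chain below $t$. It has no least element, since such an element would be fixed by the group, whereas $f(a)\neq a$. Put
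\[
J=\{y\le t : y\ge o \text{ for some } o\in O\}.
\]
This is an interval invariant under $f$ and $g$. Let $m$ be the least element of $J\cap(F\cup fF\cup gF)$.

Some point of $O$ is smaller than $m$. Choose a shortest path $a=x_0,x_1,\dots,x_n=x$ with $x<m$, where each step applies one of $f^{\pm1},g^{\pm1}$, and let $w$ be the corresponding word. Then $n\geq1$ and $x_0,\dots,x_{n-1}\ge m$. We may assume that the last step applies $f^{\pm1}$, as the rest of the argument is symmetric in $f$ and $g$.

Let $E$ be the subtree consisting of $F$ and those $x_i$ with $i<n$ for which $g(x_i)\in\{x_0,\dots,x_{n-1}\}$. If $g'$ agrees with $g$ on $E$, then $(f,g')\in V$ and $w(f,g')(a)=x$.

By construction, $x$ is strictly below all points of $J\cap E$ and of $J\cap gE$. Applying $g$ to the first of these statements, we see that $g(x)$ is also strictly below all points of $J\cap gE$. Thus for any $y\in J$ with $y\le x$, the closed interval between $g(x)$ and $y$ misses $gE$. By $(*)$, there is an automorphism $h$ fixing $gE$ pointwise and sending $g(x)$ to $y$. Then $g'=hg$ agrees with $g$ on $E$, and $g'(x)=y$.

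Taking first $y=x$ and then $y<x$, we obtain two pairs in $V$. The equation saying that the second automorphism fixes $w(a)$ holds for one of them and fails for the other.
\end{proof}

\begin{theorem}\label{thm:nopair}
The meet-tree $M$ has no generic pair of automorphisms.
\end{theorem}

\begin{proof}
The type of $\{a\}$ under $(hfh^{-1},hgh^{-1})$ depends only on $f$, $g$ and the point $h^{-1}(a)$. So it takes countably many values on each orbit of simultaneous conjugation. If some orbit were comeagre, Lemma~\ref{lem:baire} would contradict Proposition~\ref{prop:perturb}.
\end{proof}

\section{Amalgamating total automorphisms}\label{sec:amalg}

\begin{proposition}\label{prop:AP}
Let $B$ and $C$ be meet-trees whose intersection $A$ is a common subtree, possibly empty. Let $f\in\Aut(B)$ and $g\in\Aut(C)$ restrict to the same automorphism of $A$. Then $(B,f)$ and $(C,g)$ embed into a meet-tree with an automorphism, by maps that agree on $A$.
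\end{proposition}

\begin{proof}
It suffices to find a semilinear order $\preceq$ on $B\cup C$ which is invariant under $f\cup g$, induces the given orders, and keeps the meets of $B$ and of $C$ as greatest lower bounds. Indeed, the downward closed chains of this order, including the empty one, form a meet-tree under inclusion, with intersection as the meet. The map $f\cup g$ acts on this tree, and $x\mapsto\{y:y\preceq x\}$ gives the required embeddings.

We define $\preceq$ in two special cases. The definitions refer only to $A$, $B$ and $C$, so invariance is automatic.

\medskip\noindent\textbf{Case 1:} $A$ is downward closed in $B$.

Keep the orders of $B$ and $C$. For $x\in C$ and $y\in B\setminus A$, put $x\preceq y$ if $x\le a\le y$ for some $a\in A$. The predecessors of $y\in C$ then form the chain $C_{\le y}$. The predecessors of $y\in B\setminus A$ form the chain $\bigcup\{C_{\le a}:a\in A,\ a\le y\}$ followed by the chain $B_{\le y}\setminus A$. So $\preceq$ is a semilinear order inducing the given ones.

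Points of $C$ have no new lower bounds, so meets in $C$ are preserved. If $x\in C$ is below $y,y'\in B$, then $x\le a\le y$ and $x\le a'\le y'$ for some $a,a'\in A$. Hence $x\le a\meet a'\le y\meet y'$, and meets in $B$ are preserved too.

\medskip\noindent\textbf{Case 2:} for every $x\in B\cup C$, the set $u(x)=\{a\in A:a\ge x\}$ is nonempty.

Each fibre of $u$ meets $B$ in a chain and $C$ in a chain. If it contains a point of $A$, that point is the greatest element of both chains. Order the fibre linearly by putting its part in $B\setminus A$ before its part in $C$. Between different fibres, put $x\prec y$ if $u(x)\supsetneq u(y)$. This is a partial order extending the orders of $B$ and $C$. It adds no relations within $B$ or within $C$, since $x\preceq y$ implies that $x$ and $y$ have a common upper bound in $A$, and so they were already comparable.

Suppose that $x,y\preceq z$, and pick $a\in u(z)$. For $a'\in A$, we have $a'\in u(x)$ if and only if $a\meet a'\in u(x)$, and likewise for $y$. The traces of $u(x)$ and $u(y)$ on the chain $A_{\le a}$ are final segments, so one contains the other. The same therefore holds for $u(x)$ and $u(y)$. Thus $x$ and $y$ are comparable, and $\preceq$ is semilinear.

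Finally, let $x,y$ be incomparable points, both in $B$ or both in $C$. Pick $a\in u(x)$ and $a'\in u(y)$. Then $x\not\le a'$ and $y\not\le x$, so \eqref{eq:same} gives $a\meet a'=x\meet a'=x\meet y$. If $z\preceq x,y$, then $a,a'\in u(z)$, whence $z\preceq a\meet a'=x\meet y$. So meets are preserved.

\medskip
In general, let $B_0$ and $C_0$ be the downward closures of $A$ in $B$ and in $C$. They are subtrees, invariant under $f$ and $g$ respectively. Amalgamate them over $A$ by Case~2. Then use Case~1 twice, first to attach $B$ along $B_0$, and then to attach $C$ along $C_0$.
\end{proof}

\section{Tame orbits}\label{sec:orbits}

\begin{definition}
Let $\sigma\in\Aut(\bT)$. A point $a$ is \emph{tame} for $\sigma$ if it is periodic, or if there is $k>0$ such that $\sigma^k$ moves $a\meet\sigma^k a$.
\end{definition}

\begin{lemma}\label{lem:dense}
For every $a\in\bT$, the automorphisms for which $a$ is tame form a dense open subset of $\Aut(\bT)$.
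\end{lemma}

\begin{proof}
The set is open, because tameness is witnessed by the truth or the failure of a single equation. Suppose that $a$ is not tame for $\sigma$, and let $F\subseteq\bT$ be finite and nonempty. We find an automorphism that agrees with $\sigma$ on $F$ and makes $a$ periodic.

Write $a_i=\sigma^i a$, and put $c_k=a\meet a_k$ for $k>0$. Each $c_k$ is fixed by $\sigma^k$, and so $c_k<a$. Applying powers of $\sigma^k$ to this inequality gives $c_k\le c_{jk}$ for all $j\ge1$. Hence there is $N>2|F|$ with $c_N\ge\max(c_1,\dots,c_{2|F|})$. Take the least such $N$ and put $c=c_N$. Then
\[
\sigma^Nc=c\qquad\text{and}\qquad a\meet a_k\le c\quad\text{for }0<k\le N.
\]

Let $K_i$ be the cone at $\sigma^i c$ containing $a_i$, so that $K_i=\sigma^iK_0$. Suppose that $K_0$ meets $K_k$, where $0<k\le N$. Then $c$ and $\sigma^kc$ are comparable, and as $c$ is periodic, they are equal. So $K_0=K_k$, which contradicts $a\meet a_k\le c$. It follows that any $N+1$ consecutive cones $K_i$ are pairwise disjoint.

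In particular, $F$ meets at most $|F|$ of $K_{-N},\dots,K_{-1}$ and at most $|F|$ of $K_0,\dots,K_{N-1}$. Since $N>2|F|$, there is $i$ with $-N\le i<0$ such that $K_i$ and $K_{i+N}$ both miss $F$. Let $h$ be the automorphism that exchanges these two cones by means of $\sigma^{\pm N}$, as in Remark~\ref{rem:swap}. Then $\sigma h$ agrees with $\sigma$ on $F$, and it has the cycle
\[
a_{i+1}\mapsto a_{i+2}\mapsto\dots\mapsto a_{i+N}\mapsto a_{i+1},
\]
which contains $a_0=a$.
\end{proof}

\begin{remark}
In \cite[Question 5.17]{KRS21} it is asked whether a quasi-cyclic orbit of a finite partial automorphism can always be extended to a cycle, a spiral or a comb, in the presence of the other orbits. Lemma~\ref{lem:dense} shows that it can: extend the map to an automorphism for which the first point of the orbit is tame, and keep a finite part that witnesses this.
\end{remark}

\begin{lemma}\label{lem:finite}
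If $a$ is tame for $\sigma$, then for every $b\in\bT$ the set $\{b\meet\sigma^na:n\in\mathbf Z\}$ meets only finitely many $\sigma$-orbits.
\end{lemma}

\begin{proof}
If $a$ is periodic, the set is finite. Otherwise, for some $k>0$, the points $a\meet\sigma^ka$ and $\sigma^ka\meet\sigma^{2k}a$ are distinct, and they are comparable. So for $\rho=\sigma^k$ or $\rho=\sigma^{-k}$, writing $a_n=\rho^na$, the sequence $c_n=a_n\meet a_{n+1}$ $(n\in\mathbf Z)$ is strictly increasing. Its terms lie in a single $\sigma$-orbit.

We have $b\meet\sigma^ra_n=\sigma^r(\sigma^{-r}b\meet a_n)$ for $0\le r<k$. As $b$ is arbitrary, it is therefore enough to consider the points $b\meet a_n$. There are three possibilities for $n$.
\begin{itemize}
\item $c_n\not\le b$. By \eqref{eq:same}, $b\meet a_n=b\meet c_n$. By \eqref{eq:same} again, this point is the same for all such $n$.
\item $c_{n+1}\le b$. Then $c_{n+1}$ is below $b$ and $a_{n+1}$, but not below $a_n$, since $c_{n+1}>a_n\meet a_{n+1}$. By \eqref{eq:same}, $b\meet a_n=c_{n+1}\meet a_n=a_{n+1}\meet a_n=c_n$.
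\item $c_n\le b$ and $c_{n+1}\not\le b$. This happens for at most one $n$.\qedhere
\end{itemize}
\end{proof}

\section{Finding a generic automorphism}\label{sec:generic}

\begin{proposition}\label{prop:count}
Let $A\subseteq\bT$ be finite. As $\sigma$ ranges over the automorphisms for which all points of $A$ are tame, $\tp_\sigma(A)$ takes only countably many values.
\end{proposition}

\begin{proof}
Every element of $\langle A\rangle_\sigma$ has the form $\sigma^i(b\meet\sigma^na)$ with $a,b\in A$. By Lemma~\ref{lem:finite}, $\langle A\rangle_\sigma$ is thus a union of finitely many orbits. Extend a fixed enumeration of $A$ to a list $x_1,\dots,x_m$ in $\langle A\rangle_\sigma$ that meets each of these orbits. The sets
\[
S_{ij}=\{n\in\mathbf Z:\sigma^nx_i\le x_j\}\qquad(1\le i,j\le m)
\]
determine the order relation between the points $\sigma^nx_i$. Hence they determine the equalities and the meets among these points, and so they determine $\tp_\sigma(A)$.

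It remains to see that there are only countably many possibilities for a set $S=S_{ij}$. Suppose that $S$ has at least two elements. Then two translates of $x_i$ by different powers of $\sigma$ lie below $x_j$, and so are comparable. Thus $\sigma^kx_i\le x_i$ for some integer $k\ne0$, which gives $S+k\subseteq S$. Consequently, $S$ meets each residue class modulo $k$ in the empty set, a ray, or the whole class. There are only countably many sets of this form, and only countably many with fewer than two elements.
\end{proof}

\begin{corollary}\label{cor:isolated}
Let $(A,p)\in\cK^1$ with $A\subseteq\bT$. Then $(A,p)$ has an extension $(B,q)\in\cK^1$ with $B\subseteq\bT$ such that $\tp_\sigma(A)$ is the same for all $\sigma\in\Aut(\bT)$ extending $q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dense}, the automorphisms for which all points of $A$ are tame form a dense open set. By Proposition~\ref{prop:count} and Lemma~\ref{lem:baire}, the type of $A$ is constant on some nonempty open set $V$ of automorphisms extending $p$. Let $q$ be the restriction of a member of $V$ to a sufficiently large finite subtree $F\supseteq A$, and let $B$ be generated by $F\cup qF$.
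\end{proof}

\begin{theorem}\label{thm:generic}
The meet-tree $\bT$ has a generic automorphism.
\end{theorem}

\begin{proof}
We check the conditions of Fact~\ref{fact:KR}. Given $(A,p)\in\cK^1$, assume that $A\subseteq\bT$ and take $(B,q)$ from Corollary~\ref{cor:isolated}. Let $(C_1,r_1)$ and $(C_2,r_2)$ extend $(B,q)$. By universality and ultrahomogeneity, we may assume that $B\subseteq C_i\subseteq\bT$ and that $r_i$ extends to some $\sigma_i\in\Aut(\bT)$.

By the choice of $q$, there is an isomorphism $(\langle A\rangle_{\sigma_1},\sigma_1)\to(\langle A\rangle_{\sigma_2},\sigma_2)$ fixing $A$ pointwise. Apply Proposition~\ref{prop:AP} to copies of $(\bT,\sigma_1)$ and $(\bT,\sigma_2)$ identified along this isomorphism. We obtain a meet-tree with an automorphism $(D,\delta)$ and embeddings $e_i\colon(\bT,\sigma_i)\to(D,\delta)$ that agree on $A$.

Let $E$ be the finite subtree generated by $e_1C_1\cup e_2C_2$, and let $s$ be the restriction of $\delta$ to $E\cap\delta^{-1}E$. Then each $e_i$ embeds $(C_i,r_i)$ into $(E,s)\in\cK^1$. This proves weak amalgamation. The same argument with $A=B=\emptyset$ proves joint embedding.
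\end{proof}

Theorem~\ref{thm:generic}, together with Theorem~\ref{thm:nopair} for $M=\bT$, proves the Main Theorem.

\end{document}
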